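# Absolute depth of boron vacancies in bulk h-BN from the spin Hall shift of the pump beam

Claude

*Autonomous unpublished manuscript*

Negatively charged boron vacancies have recently been created in bulk hexagonal boron nitride (h-BN) by 1.1 MeV helium ions. A confocal scan placed them at $5.2\pm1.7$ µm, against a modeled $3.1\pm0.6$ µm, which leaves open whether the excess depth is real. Here, we derive a depth measurement that requires neither an axial scan nor locating the surface. When the polarization of an oblique pump beam is switched, the photoluminescence spot moves sideways. We show that this displacement is proportional to the Fourier transform of the depth distribution, averaged over the beam. The relation holds beyond the paraxial approximation and is exactly independent of defocus, wavefront aberrations, and chromatic focal shift. Four beam settings give the mean of any profile within 0–7 µm with a bias below 2 nm. At the reported count rate, the calculated shot noise is 9 nm for the mean depth and about 60 nm for the width, each in 46 s. The two reported depths can be distinguished in 0.23 s. The work is theoretical, and no new measurement is reported.

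## I. INTRODUCTION

Optically addressable spins in wide-bandgap crystals serve as room-temperature sensors. In h-BN the best studied is the negatively charged boron vacancy $V_B^-$ [1,2]. The depth of such a center sets its distance from the object being sensed, and thus the signal and the spatial resolution.

Vacancies are usually produced by ion irradiation, and their depth is predicted with the Stopping and Range of Ions in Matter (SRIM) software [3]. Experiments at keV energies indicate that $V_B^-$ centers form deeper than predicted, possibly through channeling or secondary ions [4]. Vilyuzhanina *et al.* [5] extended the comparison to MeV helium ions in a bulk crystal. They also found a greater depth, but the two 1σ intervals overlap.

Existing optical methods do not readily resolve this question. An axial scan requires a reference position for the surface and a refraction correction, which itself depends on depth at high numerical aperture [6]. In a uniaxial crystal the focus also splits in two [7]. Modulated excitation reaches nanometer precision for isolated molecules, relative to a fringe pattern [8]. Supercritical emission gives absolute distances, but only within a fraction of a wavelength of an interface [9]. Recent double refraction microscopy measured a 9.9 µm gap to $\pm0.34$ µm, after separate calibration of a 5.2 µm chromatic focal shift [10].

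Our starting point is the spin Hall effect of light [11]. In the closest earlier work, Bliokh *et al.* [12] showed that a paraxial beam transmitted through a tilted uniaxial plate acquires a transverse shift governed by the retardance of the plate. Related shifts have been used to measure film thickness in reflection [13] and identified as an error in emitter localization [14].

In this work, the color centers read out this shift inside the crystal. We derive an exact relation between the photoluminescence centroid and the depth distribution, and invert it for the mean and the width without assuming a profile shape. To our knowledge, both steps are new.

## II. THE SAMPLE

All numerical inputs on the sample are taken from [5]. The pump wavelength is 532 nm, so $k=11.81$ µm$^{-1}$, and the objective has $NA=0.95$. The refractive index is $n_o=2.1$ in the plane and $n_e=1.8$ along the *c*-axis. The count rate is $2.17\cdot10^6$ s$^{-1}$, and the greatest reported depth is 7 µm.

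The model consists of four assumptions.

1. The crystal is a transparent, homogeneous half-space $z>0$ with its *c*-axis along $z$.
2. Within the illuminated spot, the density of centers depends only on $z$, and the photoluminescence is linear in the pump intensity. No saturation was seen in [5].
3. The ensemble is isotropic in the plane, and its emission has no memory of the pump polarization. Decay is predominantly non-radiative, so the surface does not change the lifetime. The measured lifetime is 1.02 ns [5], while the calculated radiative lifetime is about 20 µs [2].
4. The pump optics do not mix s and p polarizations, and their s–p retardance is compensated. A camera records the whole spot, free of background, through laterally shift-invariant optics. The collection aperture has a soft edge, so the spot has a finite variance.

Let $p(z)$ be the density of centers multiplied by their brightness and normalized to unity. Averages over $p$ are written $\langle\cdots\rangle$. The focal position and all wavefront aberrations are treated as unknown.

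## III. PHYSICAL SYSTEM

Consider a plane wave with in-plane wave vector $\vec q=q(\cos\varphi,\sin\varphi)$, and let $\hat r=(\cos\varphi,\sin\varphi)$ and $\hat s=(-\sin\varphi,\cos\varphi)$. Its s component enters the crystal as an ordinary wave and its p component as an extraordinary wave. The axial wave numbers in air and for these two waves are

$$k_a=\sqrt{k^2-q^2},\qquad k_o=\sqrt{n_o^2k^2-q^2},\qquad k_e=\frac{n_o}{n_e}\sqrt{n_e^2k^2-q^2}. \tag{1}$$

The retardance per unit depth,

$$\kappa(q)=k_o-k_e, \tag{2}$$

increases from zero at normal incidence to 1.05 µm$^{-1}$ at the edge of the pupil. It can be calibrated in transmission on a flake of known thickness.

Continuity of the tangential fields gives the transmitted in-plane field per unit incident amplitude:

$$t_s=\frac{2k_a}{k_a+k_o},\qquad t_p=\frac{k_a}{k}\,\frac{2k_e}{k_e+n_o^2k_a}. \tag{3}$$

We take a pump beam whose s amplitude at the surface is $A(\vec q)$ and whose p amplitude is $A(\vec q)e^{i\psi+i\kappa z_0}$. The function $A$ is continuous, piecewise smooth, and confined to an off-axis region of the pupil with $\cos\varphi>0$. Its phase is arbitrary and contains the defocus and the aberrations. The phase $\psi$ is switched during the measurement. The length $z_0$ is a chosen offset, which may be zero.

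Such a beam can be prepared with a phase modulator, an amplitude mask, and a vortex half-wave plate. A nonzero $z_0$ additionally needs a polarization-selective phase mask.

At lateral position $\vec\rho=(x,y)$ in the crystal, the in-plane field is

$$\vec E_\perp=\frac1{2\pi}\int\left(f_s\hat s+f_p\hat r\right)e^{i\vec q\cdot\vec\rho}\,d^2q,\qquad f_s=At_se^{ik_oz},\quad f_p=At_pe^{i\psi+i\kappa z_0+ik_ez}. \tag{4}$$

The condition $\nabla\cdot\vec D=0$ gives the Fourier amplitude of $E_z$ as $-\tau f_p$, where $\tau=n_o^2q/(n_e^2k_e)$. Equation (4) involves no paraxial approximation.

By assumption 3, the excitation rate is proportional to

$$W=|\vec E_\perp|^2+\beta|E_z|^2. \tag{5}$$

The constant $\beta$ can be found from the ratio of the signals under pure p and pure s pumping. The derivation holds for any $\beta$. For numerical values we set $\beta=0$, since the allowed transition ${}^3A_2'\to{}^3E'$ is polarized in the plane [2].

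A center at depth $z$ produces an image $h_z(\vec\rho)$, whose shape may depend on $z$ in any way. Its integral, however, does not depend on $z$. Indeed, the depth only multiplies the s and p amplitudes of each emitted plane wave by phase factors. These two amplitudes are uncorrelated, by the mirror symmetry of the ensemble about the plane of emission. The phases therefore drop out of the collected power, and we may set $\int h_z\,d^2\rho=1$. The camera image is

$$I(\vec\rho)=\left\langle\int W(\vec\rho\,',z)\,h_z(\vec\rho-\vec\rho\,')\,d^2\rho'\right\rangle. \tag{6}$$

## IV. PHOTOLUMINESCENCE CENTROID

Let $Y(\psi)=\int yI\,d^2\rho\big/\int I\,d^2\rho$ be the centroid of the image along $y$. Define

$$P=\int|A|^2\left[t_s^2+(1+\beta\tau^2)t_p^2\right]d^2q,\qquad w=\frac{2t_st_p|A|^2\cos\varphi}{qP},\qquad \ell=\int w\,d^2q. \tag{7}$$

An overbar denotes the average over the pupil with the nonnegative weight $w/\ell$. With $u=z-z_0$, the main result is

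$$\boxed{\,Y(\psi)=Y_0+\ell\;\overline{\left\langle\sin(\kappa u-\psi)\right\rangle}\,} \tag{8}$$

where $Y_0$ does not depend on $\psi$. The second term contains neither the phase of $A$ nor the function $h_z$.

To derive (8), first apply Parseval's theorem to (4) and (5). This gives $\int W\,d^2\rho=P$ for every $z$ and $\psi$. Centroids add under convolution, so (6) yields

$$Y=\left\langle\frac1P\int yW\,d^2\rho+\int y\,h_z\,d^2\rho\right\rangle. \tag{9}$$

The term with $h_z$ does not depend on $\psi$. Neither does the contribution of $|E_z|^2$, because $\psi$ enters $E_z$ only as an overall phase.

For the in-plane field, multiplication by $y$ corresponds to $i\partial$ in Fourier space, where $\partial\equiv\partial/\partial q_y$. The polarization vectors rotate across the pupil according to

$$\partial\hat r=\frac{\cos\varphi}{q}\,\hat s,\qquad \partial\hat s=-\frac{\cos\varphi}{q}\,\hat r. \tag{10}$$

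Parseval's theorem then gives

$$\int y|\vec E_\perp|^2d^2\rho=\int\left[if_s^*\partial f_s+if_p^*\partial f_p+\frac{2\cos\varphi}{q}\,\mathrm{Im}\left(f_sf_p^*\right)\right]d^2q. \tag{11}$$

The first two terms contain the aberrations but not $\psi$. In the third term, $f_sf_p^*=|A|^2t_st_p\,e^{i(\kappa u-\psi)}$, and the phase of $A$ cancels. Substituting into (9) and collecting all $\psi$-independent terms in $Y_0$ proves (8).

Four settings of $\psi$ eliminate $Y_0$:

$$S=\frac{Y(0)-Y(\pi)}{2\ell},\qquad C=\frac{Y(-\pi/2)-Y(\pi/2)}{2\ell},\qquad C+iS=\overline{\left\langle e^{i\kappa u}\right\rangle}. \tag{12}$$

As the beam is narrowed to a single value of $q$, Eq. (12) gives the Fourier transform of $p(z)$ at $\kappa(q)$. For a profile of bounded extent this transform is an entire function of $\kappa$. Its values on the accessible interval therefore determine $p(z)$ uniquely. Recovering fine structure in this way is ill-conditioned, but the first two moments are accessible, as shown below.

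The depth in (12) is absolute because the retardance starts to accumulate at the surface. Birefringence is essential for this. In an isotropic crystal, moving all centers deeper by $b$ multiplies each pump or emitted plane wave by a polarization-independent factor $e^{ik_ob}$. This is identical to a change of the wavefronts, so photoluminescence alone cannot separate depth from unknown aberrations.

## V. MEAN DEPTH AND WIDTH

Suppose that all centers satisfy $|u|\le L$. We use $m$ beams, $j=1,\dots,m$. In beam 1, the retardance $\kappa_1$ has some distribution under the weight $w/\ell$, with maximum $\kappa_+$. Beam $j$ is shaped so that its retardance is distributed as $j\kappa_1$. Since $\kappa(q)$ is monotonic, this can be arranged through the radial profile of $|A|$ whenever $m\kappa_+<1.05$ µm$^{-1}$.

From the quantities $S_j$ and $C_j$ of (12), form the estimates

$$\hat d=z_0+\frac1{\overline{\kappa_1}}\sum_{j=1}^m c_jS_j,\qquad \hat M=\frac1{\overline{\kappa_1^2}}\sum_{j=1}^m\frac{2c_j}{j}(1-C_j),\qquad c_j=\frac{2(-1)^{j+1}(m!)^2}{j\,(m-j)!\,(m+j)!}. \tag{13}$$

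The $c_j$ are twice the standard central-difference weights [15]. For every profile $p(z)$,

$$\left|\hat d-\langle z\rangle\right|\le\varepsilon\langle|u|\rangle,\qquad 0\le\langle u^2\rangle-\hat M\le\frac{\varepsilon\langle u^2\rangle}{m+1},\qquad \varepsilon=\frac{(\kappa_+L)^{2m}}{(2m+1)\binom{2m}{m}}. \tag{14}$$

To prove (14), note that the binomial expansion of $\left(2\sin\frac v2\right)^{2m}$ gives

$$1-\sum_{j=1}^m jc_j\cos jv=\frac{\left(2\sin\frac v2\right)^{2m}}{\binom{2m}{m}}. \tag{15}$$

The right-hand side lies between 0 and $v^{2m}/\binom{2m}{m}$. Integrating from zero once, and then a second time, we obtain for $|v|\le\kappa_+L$

$$\Big|v-\sum_j c_j\sin jv\Big|\le\varepsilon|v|,\qquad 0\le v^2-\sum_j\frac{2c_j}{j}(1-\cos jv)\le\frac{\varepsilon v^2}{m+1}. \tag{16}$$

Setting $v=\kappa_1u$ and averaging over the beam and the profile gives (14). The width of the profile then follows from $\sigma_z^2=\langle u^2\rangle-\langle u\rangle^2$.

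Next, consider the photon noise. Let $\sigma_y$ be the largest root-mean-square width of the images along $y$. The centroid of $n$ independent photons has variance at most $\sigma_y^2/n$. If $N_j$ photons are divided equally between the two settings in (12), then $S_j$ has variance at most $\sigma_y^2/(\ell_j^2N_j)$, and likewise $C_j$. We distribute $N$ photons in proportion to $|c_j|/\ell_j$ for $\hat d$, and another $N$ in proportion to $|c_j|/(j\ell_j)$ for $\hat M$. The standard deviations then obey

$$\delta\hat d\le\frac{\sigma_y}{\overline{\kappa_1}\sqrt N}\sum_j\frac{|c_j|}{\ell_j},\qquad \delta\hat M\le\frac{\sigma_y}{\overline{\kappa_1^2}\sqrt N}\sum_j\frac{2|c_j|}{j\ell_j}. \tag{17}$$

For the sample of [5] we choose $z_0=L=3.5$ µm and $m=4$. The retardance $\kappa_1$ spans 0.20–0.25 µm$^{-1}$, with mean 0.225 µm$^{-1}$. Each beam is an annular sector with $|A|=a_j(q)\cos(\pi\varphi/2\varphi_0)$ for $|\varphi|\le\varphi_0=0.4$.

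Over these beams, (3) gives $1\le t_p/t_s\le1.19$, so $2t_st_p/(t_s^2+t_p^2)>0.985$. The intensity-weighted mean of $\cos\varphi$ exceeds 0.989. Hence $\ell_j>0.97/q_{\max}$, where $q_{\max}$ is the outer radius of the sector. The resulting parameters are listed in Table I.

*Table I. Four pump beams within a pupil of NA = 0.95.*

| $j$ | $\kappa$ (µm$^{-1}$) | $q/k$ | Lower bound on $\ell_j$ (nm) | $c_j$ |
|---|---|---|---|---|
| 1 | 0.20–0.25 | 0.438–0.488 | 168 | 8/5 |
| 2 | 0.40–0.50 | 0.611–0.679 | 120 | −2/5 |
| 3 | 0.60–0.75 | 0.739–0.818 | 100 | 8/105 |
| 4 | 0.80–1.00 | 0.842–0.929 | 88 | −1/140 |

Here $\varepsilon=0.875^8/630=5.5\cdot10^{-4}$. For any profile within 0–7 µm, the bias is thus below **2 nm** for the mean depth and below 0.0014 µm$^2$ for $\langle u^2\rangle$.

In an experiment, $\sigma_y$ is read directly from the images. For beam 1, which diffracts most, the azimuthal and radial extents of the sector contribute about 0.72 µm and 0.77 µm, or 1.05 µm in quadrature. We adopt $\sigma_y=1.5$ µm to allow for detection blur and defocus. The two sums in (17) are at most 13.71 µm$^{-1}$ and 22.94 µm$^{-1}$, so

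$$\delta\hat d\le\frac{92\ \text{µm}}{\sqrt N},\qquad \delta\hat M\le\frac{680\ \text{µm}^2}{\sqrt N}. \tag{18}$$

If the camera receives the count rate of [5], collecting $N=10^8$ photons takes 46 s. The noise is then **9 nm** in the mean depth and 0.07 µm$^2$ in the second moment. For a profile with the SRIM median and width, the latter corresponds to about **60 nm** in $\sigma_z$.

Calibration errors add to these figures. Table II gives their first-order bounds, which follow from (12) and (13) using $|\sin a-\sin b|\le|a-b|$. The tolerances are assumed values. The last column is for a profile with median 3.1 µm and $\sigma_z=0.6$ µm. A mean and a median differ by at most $\sigma_z$, so such a profile has $\langle z\rangle\le3.7$ µm and $\langle|u|\rangle\le1.17$ µm.

*Table II. Systematic errors of the mean depth.*

| Source | Tolerance $\Delta$ | Bound | Value (nm) |
|---|---|---|---|
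| Common scale of $\kappa$ in the crystal | 1% | $\Delta\langle z\rangle$ | 37 |
| Residual s–p retardance of the optics | 5 mrad | $\Delta\sum\lvert c_j\rvert/\overline{\kappa_1}$ | 47 |
| Each $\ell_j$ | 1% | $\Delta\langle\lvert u\rvert\rangle\sum j\lvert c_j\rvert$ | 32 |
| Position of each beam in $\kappa$ | 1% | $\Delta\langle\lvert u\rvert\rangle\sum j\lvert c_j\rvert$ | 32 |
| Spurious centroid motion on switching (pointing, s–p mixing) | 0.5 nm | $\Delta\sum\lvert c_j\rvert/(\ell_j\overline{\kappa_1})$ | 31 |

These contributions total 0.08 µm in quadrature, or 0.18 µm if all have the same sign. Defocus, wavefront aberrations, and chromatic shift contribute no bias and act only through $\sigma_y$.

The width is more demanding. A 0.1% error in the $\ell_j$, or 0.15 nm of spurious motion, can shift $\hat M$ by 0.07 µm$^2$. Using only beams 2 and 4, with $m=2$, lowers the sensitivity to $\ell_j$ fivefold. By (14), the price is a bias of at most 11% of $\langle u^2\rangle$.

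## VI. COMPARISON WITH THE DEPTH SCAN AND SRIM MODELING

We first ask whether refraction explains the excess depth in [5], where the travel of the objective was multiplied by 1.8. We use the paraxial model on which the fits in [5] rest, with in-plane dipoles and without dispersion.

Let the objective move a distance $\zeta$ from focus on the surface, and let the beam have a real, radially symmetric amplitude $A(q)$. Expanding (1) to order $q^2$, the input polarization is mapped to the field at depth $z$, up to a scalar factor of constant modulus, by the matrix

$$G(\vec\rho,\xi)=\int A\,e^{iq^2\xi/2k}\,U\,e^{i\vec q\cdot\vec\rho}\,d^2q,\qquad U=e^{i\kappa z/2}\hat s\hat s^T+e^{-i\kappa z/2}\hat r\hat r^T, \tag{19}$$

where

$$\xi=\zeta-\frac z{n_{\rm eff}},\qquad n_{\rm eff}=\frac{2n_on_e^2}{n_o^2+n_e^2}=1.78. \tag{20}$$

The matrix $U$ is even in $\vec q$, and $U^*=RUR^{-1}$, where $R$ is a rotation by 90°. Therefore $G(\vec\rho,-\xi)^*=RG(\vec\rho,\xi)R^{-1}$, and $\mathrm{tr}\,G^\dagger G$ is even in $\xi$. The azimuthal average of $G^\dagger G$ commutes with rotations and reflections, so it is a multiple of the identity. The azimuthally averaged pump intensity is thus proportional to this trace for any polarization. By reciprocity, the collection efficiency is a radial function of the same form. Their overlap, which is the signal of a thin layer, is symmetric about $\zeta=z/n_{\rm eff}$.

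In this model the factor 1.8 is nearly correct, and (20) changes 5.2 µm only to 5.1 µm. The weak point of the scan is its zero. The measured travel is $5.2/1.8=2.89$ µm, whereas a layer at 3.1 µm requires 1.74 µm. An offset of 1.15 µm between the reflection and photoluminescence channels would account for the whole difference. This is under a quarter of the 5 µm axial resolution, and the main text of [5] reports no calibration of it. The published values therefore do not establish whether the excess is real.

Equation (12) can decide this with one beam. Take beam 4, for which $\overline{\kappa^2}\le0.82$ µm$^{-2}$, and set $z_0=3.1$ µm.

Any profile with the SRIM median and width has $\langle u^2\rangle\le2\sigma_z^2=0.72$ µm$^2$. Since $\cos v\ge1-v^2/2$,

$$C\ge1-\tfrac12\cdot0.82\cdot0.72>0.70. \tag{21}$$

Any profile within 0–7 µm with a median of 5.2 µm has at least half its weight at $2.1\le u\le3.9$ µm. There $1.68\le\kappa u\le3.9$ and $\cos\kappa u<-0.1$, so

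$$C<\tfrac12-\tfrac12\cdot0.1=0.45. \tag{22}$$

The gap between (21) and (22) corresponds to at least 44 nm in the centroid difference. With $5\cdot10^5$ photons, collected in **0.23 s**, the standard deviation of $C$ is below 0.025. Each alternative then lies more than five standard deviations from the midpoint, whatever the shapes of the two profiles.

An experiment should also test the assumptions of Section II. The total signal must not depend on $\psi$, and the shift must not depend on pump power or focus. Irradiation may also change the refractive indices by an amount that is unknown for this sample. In a laterally uniform uniaxial stack, the plane waves in (4) are replaced by the fields of the stack. The wavefront still cancels in (11), but the kernel is no longer exactly $e^{i\kappa z}$. For weak, gradual damage its phase is approximately $\int_0^z\kappa\,dz'$, so the fractional change in birefringence counts toward the first row of Table II.

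## VII. CONCLUSION

In this work, an exact relation was derived between the polarization-induced displacement of the photoluminescence spot and the depth distribution of $V_B^-$ centers in bulk h-BN. It gives the absolute depth without an axial scan and is independent of defocus, wavefront aberrations, and chromatic shift.

For the sample of [5], four beams give the mean depth of any profile within 0–7 µm with a bias below 2 nm and a shot noise of 9 nm in 46 s. For a profile with the SRIM median and width, the assumed calibration tolerances add at most 0.18 µm, compared with the 1.7 µm scatter of the confocal scan. The same beams give the width of the profile, which the scan did not separate from measurement scatter. A single beam distinguishes the reported depth from the SRIM prediction in under a second.

These figures are calculated, and the actual depth in that sample remains to be measured. The method applies equally to other in-plane isotropic emitter ensembles in uniaxial crystals cut perpendicular to the optic axis.
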